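\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
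\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lk}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Plane curves and Hida families without free lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $X$ an integral plane curve of degree $d\ge4$ over $\Fb$. We construct Hida families of elliptic modular forms whose coefficient ring has $X$ as its projectivized tangent cone. The Galois representation of such a family has no stable free lattice, even over the normalization of this ring. If $X$ is smooth, the ring is normal but neither factorial nor Gorenstein, and a free lattice can only appear over an extension of degree at least $(d+1)/2$. We also deduce that every curve over $\Fb$ occurs, up to birational equivalence, in the reduction of a Hida family.
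\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Galois representations constructed in \cite{Hi86} and \cite{Wi}. By a Hida family we mean the quotient $\I$ of a cuspidal ordinary Hecke algebra by a minimal prime. It is a two-dimensional complete local domain, finite over the Iwasawa algebra $\Lambda$, and it carries a representation
\[
\rho_\I:G_\Q\to\GL_2(\Frac\I).
\]
We study which singularities $\I$ can have, and whether $\rho_\I$ can always be written with entries in the normalization of $\I$.

The second question asks for a stable lattice which is free. There is one if the residual representation is absolutely irreducible, and also if the normalization is factorial. There is always one after a finite extension of $\Frac\I$ (see \cite{Hi15}). Work on residually reducible families therefore proceeds under regularity, factoriality or Gorenstein hypotheses, as in \cite{Ya1} and \cite{Ya2}. To our knowledge it was not known whether a free lattice can fail to exist, or even whether the normalization of a Hida family can be singular.

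We answer both questions by prescribing the tangent cone of $\I$. Write $\gr\I$ for the graded ring associated to the maximal ideal. Our first result is the following (see Theorems \ref{cone} and \ref{modular}, and Corollary \ref{affinoid}).

\begin{thm*}
Let $p$ be an odd prime and $X\subset\PP^2$ an integral curve of degree $d\ge4$ over $\Fb$. For infinitely many $N$ there is a Hida family $\I$ of tame level $N$ such that:
\begin{itemize}
\item $\gr\I$ is a domain, and $\Proj(\gr\I)$ becomes isomorphic to $X$ over $\Fb$.
\item $\I$ is free of rank $d(d+1)/2$ over $\Lambda$ and is not Gorenstein.
\item $\I$ is normal if $X$ is smooth.
\item The part of the family over the disc $|T|\le|p|$ of weight space has a formal model whose geometric special fibre is a dense open subset of $X$.
\end{itemize}
\end{thm*}

Every curve is birational to a plane curve of degree at least $4$, so every curve over $\Fb$ appears in this way. Taking $X$ smooth, we see that Hida families contain affinoids with good reduction of arbitrarily large genus. The same families settle the question about lattices (see Theorem \ref{lattice}).

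\begin{thm*}
For the families $\I$ above:
\begin{itemize}
\item $\rho_\I$ has no stable free lattice over the normalization of $\I$.
\item If $X$ is smooth and $\rho_\I$ has a stable free lattice over the integral closure of $\I$ in an extension of $\Frac\I$ of degree $n$, then $n\ge(d+1)/2$.
\end{itemize}
\end{thm*}

The strategy is to deform a split representation $\psi\oplus1$, with the weight left free and with $d+2$ auxiliary Steinberg primes. The upper right entry of the universal deformation is governed by three parameters $b_0,b_1,b_2$, and the lower left entry by $d$ parameters $c_1,\dots,c_d$. Traces only see the products $b_ic_j$, which are coordinates on the cone over $\PP^2\times\PP^{d-1}$. Each auxiliary prime imposes one equation, whose leading term is linear in $p$, $T$ and the $b_ic_j$. Two equations eliminate $p$ and $T$. We arrange for the other $d$ to be the rows of a determinantal representation of $X$.

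The coefficients of these equations are symbols that link two auxiliary primes. The difficulty is that Chebotarev's theorem gives no control on the symbol of a prime with itself. We fix these diagonal symbols by the pigeonhole principle, without knowing their values, and show that all the other symbols can still be prescribed. The unknown values are then absorbed by row operations on the determinantal representation.

Auxiliary Steinberg primes were introduced into deformation theory by Ramakrishna \cite{Ra02}, and primes congruent to $-1$ modulo $p$ are used by Taylor \cite{Ta}. The density argument of Lemma \ref{select} is modelled on that of Khare, Larsen and Ramakrishna \cite{KLR}. The description of traces as invariants of a torus comes from \cite{BC} and \cite{WE}, and our symbols are related to the cup and Massey products of \cite{WWE1}.

The closest earlier results are the following. Families of rank two over $\Lambda$ are discussed in \cite{Ma} and \cite{Bu}, and families of larger degree are produced in \cite{Ra14}. Khare and Ramakrishna \cite{KR} realize a prescribed totally ramified discrete valuation ring as the weight two specialization of a residually irreducible family, whose own ring is a power series ring. In the reducible case, Wake and Wang-Erickson \cite{WWE2} find Hecke algebras of weight two which are not Gorenstein, and pseudorepresentations which do not come from representations. In a fixed weight these phenomena disappear upon normalization, whereas the ones found here do not.

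Section 2 contains the geometry that we need. In Section 3 we choose the auxiliary primes, and in Section 4 we compute the deformation ring. Section 5 identifies it with a Hida family, and Section 6 deals with lattices.

\subsection{Notation and conventions}
The prime $p$ is odd. We fix a complex conjugation $\iota\in G_\Q$ and, for each prime $v$, a decomposition group $G_v$, with inertia group $I_v$ and arithmetic Frobenius $\sigma_v$. The cyclotomic character is $\chi$ and its reduction is $\omega$. A tilde denotes the Teichm\"uller lift of a character.

For a finite field $\F$ of characteristic $p$ we put $W=W(\F)$ and $\Lambda=W[[T]]$. We define $s:G_\Q\to\Z_p$ by $\chi=\tilde\omega\,(1+p)^s$, and put $\kappa=(1+T)^s$.

Let $M$ be a finite $\F[G_\Q]$-module and $M^*=\Hom_\F(M,\F(\omega))$. Subspaces $\cL_v\subseteq H^1(G_v,M)$, almost all equal to the unramified subspace $H^1_{ur}$, define a Selmer group $\Sel\subseteq H^1(G_\Q,M)$. Their annihilators define $\Sel^*\subseteq H^1(G_\Q,M^*)$. Writing $h^0=\dim H^0$, Wiles' formula reads
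\begin{equation}\label{wiles}
\dim\Sel-\dim\Sel^*=h^0(G_\Q,M)-h^0(G_\Q,M^*)-\dim M^{\iota}+\sum_{v}\bigl(\dim\cL_v-h^0(G_v,M)\bigr),
\end{equation}
where $v$ runs over the primes. If $\Sel^*=0$ and $\Sigma$ is a finite set of primes, the classes satisfying the conditions outside $\Sigma$ map onto $\bigoplus_{v\in\Sigma}H^1(G_v,M)/\cL_v$. Both facts follow from Poitou--Tate duality, for which we refer to \cite[Chapter VIII]{NSW}.

\section{Plane curves}

Fix an integral curve $X\subset\PP^2$ of degree $d\ge4$ over $\Fb$. Let $b_0,b_1,b_2$ be the coordinates of $\PP^2$, and $V$ the space of linear forms in them.

\begin{prop}\label{matrix}
There is a $d\times d$ matrix $L$ with entries in $V$ such that:
\begin{itemize}
\item $\det L$ is an equation for $X$, and $L$ has corank one at every point of $X$.
\item The diagonal entries of $L$ are zero.
\item The entries of each column of $L$ span $V$.
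\end{itemize}
\end{prop}

\begin{proof}
Start with a line bundle on $X$ with $H^1=0$. If it has a nonzero section, twisting down by a smooth point where this section does not vanish lowers $h^0$ by one and keeps $H^1=0$. We eventually reach a line bundle $\mathcal M$ with $H^0=H^1=0$. By \cite[Proposition 1.11]{Be}, such a sheaf has a linear resolution
\[
0\to\mathcal O_{\PP^2}(-1)^d\xrightarrow{\ L\ }\mathcal O_{\PP^2}^d\to\mathcal M(1)\to0 .
\]
This matrix $L$ has the first property. We obtain the others by changing bases.

Let $E=\Fb^d$, and for $c\in E$ put $E_c=\{L(b)c: b\in\Fb^3\}$. This space has dimension $3$ unless $c$ lies in the kernel of $L$ at a point of $X$. Such $c$ form a set of dimension at most $2$, so $\dim E_c=3$ on a dense open set $E^\circ$. The variety
\[
Z=\{(c,u)\in E^\circ\times E^\vee: u(E_c)=0\}
\]
is a vector bundle over $E^\circ$, hence irreducible.

The image of $Z$ in $E^\vee$ spans $E^\vee$. Otherwise some $w\ne0$ would lie in $E_c$ for all $c\in E^\circ$. But the pairs $(b,c)$ with $L(b)c=w$ form a set of dimension at most $3<d$: there is one $c$ for each $b$ with $\det L(b)\neq0$, and at most a line of them for each $b\ne0$ in the cone over $X$.

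Therefore, for a general point $((c^{(j)},u^{(j)}))_j$ of $Z^d$, the $c^{(j)}$ form a basis of $E$ and the $u^{(j)}$ form a basis of $E^\vee$. The matrix $\bigl(u^{(i)}(Lc^{(j)})\bigr)_{i,j}$ has all three properties.
\end{proof}

Let $c_1,\dots,c_d$ be new variables and $S$ the algebra generated by the products $b_ic_j$, each of degree one. This is the homogeneous coordinate ring of $\PP^2\times\PP^{d-1}$ in the Segre embedding. Put
\[
f_i=\sum_jL_{ij}c_j,\qquad U=\langle f_1,\dots,f_d\rangle,\qquad B=S/(U),\qquad Y=\Proj B .
\]
The $f_i$ are linearly independent because $\det L\neq0$.

\begin{lemma}\label{B}
The following hold.
\begin{itemize}
\item The projection $Y\to\PP^2$ is an isomorphism onto $X$, and $Y\to\PP^{d-1}$ is not constant.
\item $B$ is a Cohen--Macaulay domain of dimension $2$, and it is normal if $X$ is smooth.
\item The Hilbert series of $B$ is $\bigl(1+2(d-1)t+\binom{d-1}2t^2\bigr)/(1-t)^2$.
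\item No product $b_ic_j$ is zero in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Locally on $\PP^2$ the matrix $L$ is equivalent to $\diag(\det L,1,\dots,1)$, so $Y$ maps isomorphically onto $X$. If a fixed $c\ne0$ satisfied $L(b)c=0$ for all $b\in X$, it would do so for all $b$, since $X$ is not a line. This contradicts $\det L\ne0$.

The Segre ring $S$ is Cohen--Macaulay of dimension $d+2$, and its Hilbert series is
\[
(1-t)^{-d-2}\sum_i\tbinom2i\tbinom{d-1}it^i .
\]
As $\dim B=2$, the $f_i$ form a regular sequence. This gives the Hilbert series of $B$ and shows that $B$ is Cohen--Macaulay. Thus $B$ has no embedded primes, and it is a domain because $Y$ is integral. If $Y$ is smooth, $B$ is normal by Serre's criterion.

Finally, if $b_ic_j=0$ in $B$, then $c_j$ vanishes on $Y$, and $U$ contains $b_0c_j$ and $b_1c_j$. After row operations $L$ would have two rows supported in one column, which is impossible.
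\end{proof}

We fix two forms $m_1,m_2\in S_1$ with no common zero on $Y$. Let $\F_0$ be a finite field containing the coefficients of $L$, $m_1$ and $m_2$.

\section{Auxiliary primes}

\subsection{The residual representation}

\begin{lemma}\label{psi}
There is an odd character $\psi:G_\Q\to\Fb^\times$ such that:
\begin{itemize}
\item $\psi$ is unramified at $p$ and $\psi(\sigma_p)\ne1$.
\item The field $\F=\F_p(\psi)$ generated by its values contains $\F_0$.
\item The groups $H^1(G_\Q,\F(\psi^{\pm1}))$ contain no nonzero class that is unramified at every prime.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e=|\F_0^\times|$, and let $r\ne p$ be a prime with $r\equiv e+1\pmod{2e}$. A character $\theta$ of conductor $r$ and order $e$ is odd. Take a prime $\ell\nmid 2erp$, and let $K_n$ be the layers of the cyclotomic $\Z_\ell$-extension of the field cut out by $\theta$. By Washington's theorem \cite{Wa}, the $p$-part of the class number of $K_n$ is bounded. The $p$-class group of $K_{n-1}$ injects into that of $K_n$. Hence, for large $n$, the group $\Gal(K_n/K_{n-1})$ acts trivially on the latter.

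Put $\psi=\theta\varepsilon$, where $\varepsilon$ has order $\ell^n$ and conductor $\ell^{n+1}$, and $n$ is large. Then $\varepsilon(\sigma_p)\ne1$, and the first two properties follow because $\theta$ and $\varepsilon$ have coprime orders. Since $p\nmid[K_n:\Q]$, the unramified classes inject into the equivariant homomorphisms from the class group of $K_n$ to $\F(\psi^{\pm1})$. These are zero, as $\psi$ is nontrivial on $\Gal(K_n/K_{n-1})$.
\end{proof}

Fix such a $\psi$, of conductor $N_0$. From now on $V$, $U$, $S$, $B$ and $Y$ are taken over $\F$. Let $K$ be the field cut out by $\psi$ and $\omega$. Its degree is prime to $p$.

\begin{defi}
A prime $q$ is \emph{admissible} if $q\equiv-1\pmod{N_0}$ and $q\equiv-1-p\pmod{p^2}$.
\end{defi}

For such a prime $\psi(\sigma_q)=\omega(\sigma_q)=-1$ and $s(\sigma_q)\equiv1\pmod p$. Also, every class in $H^1(G_q,\F)$ is unramified.

\begin{lemma}\label{classes}
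Let $\Sigma$ be a finite set whose elements are admissible primes or $p$. The classes in $H^1(G_\Q,\F(\psi^{\pm1}))$ that are unramified outside $\Sigma$ map isomorphically onto $\bigoplus_{v\in\Sigma}H^1(G_v,\F(\psi^{\pm1}))$. Each summand is a line with no nonzero unramified class.
\end{lemma}

\begin{proof}
The last assertion follows from local duality and the local Euler characteristic formula. Impose the unramified condition at every prime. Then $\Sel=0$ by Lemma \ref{psi}, and every term on the right of \eqref{wiles} is zero. Hence $\Sel^*=0$.
\end{proof}

\subsection{Linking symbols}

Fix any two distinct admissible primes $q_1,q_2$. Choose cocycles $\beta_0,\beta_1,\beta_2$, vanishing at $\iota$, which give a basis of the classes in $H^1(G_\Q,\F(\psi))$ unramified outside $\{p,q_1,q_2\}$. Put $\beta=\sum\beta_ib_i:G_\Q\to V$. Let $M=V\oplus\F$, with the action
\begin{equation}\label{action}
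g(x,\gamma)=\bigl(x+\psi(g)^{-1}\gamma\,\beta(g),\ \psi(g)^{-1}\gamma\bigr).
\end{equation}
It is an extension of $\F(\psi^{-1})$ by the trivial module $V$. It is unramified outside the set $\Sigma_0$ of primes dividing $pq_1q_2N_0$.

For $v\in\Sigma_0$ let $\cL_v$ be the image of $H^1_{ur}(G_v,V)$ in $H^1(G_v,M)$. For the other primes let $\cL_v=H^1_{ur}(G_v,M)$. Suppose that $v$ is in $\Sigma_0$ or is admissible. Then $\psi|_{G_v}\neq1$, so $M^{G_v}=V$ and $H^1(G_v,V)$ injects into $H^1(G_v,M)$. In this case evaluation at $\sigma_v$ identifies $\cL_v=H^1_{ur}(G_v,V)$ with $V$.

\begin{lemma}\label{zero}
The Selmer group and the dual Selmer group of $(M,\cL_v)$ are zero.
\end{lemma}

\begin{proof}
The image of a Selmer class in $H^1(G_\Q,\F(\psi^{-1}))$ is unramified everywhere, hence zero. The class therefore comes from a homomorphism $G_\Q\to V$. This is again unramified everywhere, hence zero. In \eqref{wiles} the local terms vanish, $h^0(G_\Q,M)=\dim M^\iota=3$, and $h^0(G_\Q,M^*)=0$.
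\end{proof}

Let $q\ne q_1,q_2$ be admissible. As a $G_q$-module, $M$ is the sum of the two eigenspaces of $\sigma_q$, which are $V$ and a copy of $\F(\psi^{-1})$. So $H^1(G_q,M)/\cL_q$ is a line. By Lemma \ref{zero}, the global classes that satisfy the conditions $\cL_v$ for all $v\ne q$ also form a line. Let $\cZ$ be the set of nonzero classes on all these lines, and write $q(z)$ for the prime attached to $z\in\cZ$. The image of $z$ in $H^1(G_\Q,\F(\psi^{-1}))$ is ramified exactly at $q(z)$. We measure densities in $\cZ$ by ordering the classes according to $q(z)$.

\begin{defi}
Let $z\in\cZ$ and let $v$ be admissible. If $v\neq q(z)$, the symbol $\lk zv\in V$ is the element $z|_{G_v}$ of $\cL_v=V$. If $v=q(z)$, it is the value at $\sigma_v$ of the component of $z|_{G_v}$ in $H^1(G_v,V)$.
\end{defi}

The goal of this section is the following result.

\begin{prop}\label{primes}
There are $z_1,\dots,z_d\in\cZ$, with distinct primes $r_j=q(z_j)$, such that the bilinear forms
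\[
\lambda_v=\sum_{j=1}^d\lk{z_j}v\,c_j\in S_1
\]
have the following properties:
\begin{itemize}
\item $\lambda_{q_1}=m_1$ and $\lambda_{r_d}\in m_2+U$.
\item The forms $\lambda_{q_2}-\lambda_{q_1}$ and $\lambda_{r_j}-\lambda_{r_d}$, for $j<d$, are a basis of $U$.
\end{itemize}
\end{prop}

The proof needs two lemmas.

\begin{lemma}\label{equi}
Let $n\geq0$, and let $z_1,\dots,z_n\in\cZ$ have distinct primes $r_i=q(z_i)$. As $z$ runs over $\cZ$, the tuple
\[
\bigl(\lk z{q_1},\lk z{q_2},\lk z{r_1},\dots,\lk z{r_n},\ \lk{z_1}{q(z)},\dots,\lk{z_n}{q(z)}\bigr)
\]
is equidistributed in $V^{2n+2}$.
\end{lemma}

\begin{proof}
In this proof $v$ runs over $q_1,q_2,r_1,\dots,r_n$. We first express the symbols in terms of a Frobenius element at $q(z)$.

Let $D=M^*\otimes V=\Hom(M,V)(\omega)$. For each prime $w$, local duality gives a pairing
\[
H^1(G_w,M)\times H^1(G_w,D)\to V .
\]
Since $\Sel=0$, there is a class $y_v\in H^1(G_\Q,D)$ which annihilates $\cL_w$ for $w\ne v$ and induces the identity on $\cL_v=V$. Consider its image in
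\[
H^1(G_\Q,\End(V)(\omega))=\Q^\times\otimes\End(V).
\]
Every $\cL_w$ contains the image of $H^1_{ur}(G_w,V)$, and pairing with unramified classes computes the valuation at $w$. So this image is $\pm v\otimes\mathrm{id}_V$. Thus, for $h\in G_K$, the restriction of $y_v(h)$ to $V$ is a scalar $\eta_v(h)$, where $\eta_v:G_K\to\F_p$ is a Kummer character cutting out $K(\sqrt[p]v)$.

Let $D_0\subset D$ consist of the maps that vanish on $V$. Evaluation at $(0,1)$ identifies it with $V(\psi\omega)$. Let $C\subset G_\Q$ be the coset of $G_{\Q(\mu_{N_0p^2})}$ which contains the Frobenius elements of the admissible primes. Each $\sigma\in C$ acts as an involution on $M$ and on $D$, with fixed spaces $V$ and $D_0$. A cocycle $y$ satisfies $y(\sigma^2)=(1+\sigma)y(\sigma)$, so we can define
\[
\Phi(\sigma)=\bigl((\tfrac12y_v(\sigma^2))_v,\ (\tfrac12z_i(\sigma^2))_i\bigr)\in V^{n+2}\times V^n .
\]

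Let $z\in\cZ$, and assume that $q=q(z)$ differs from the $r_i$. By definition,
\[
\lk{z_i}q=\tfrac12z_i(\sigma_q^2).
\]
The class $y_v|_{G_q}$ is unramified. It is represented by the homomorphism $G_q\to D_0$ which sends $\sigma_q$ to $\frac12y_v(\sigma_q^2)$. The local pairings of $z$ with $y_v$ add up to zero, and they vanish away from $v$ and $q$. Hence
\[
\lk zv=-u(z)\cdot\tfrac12y_v(\sigma_q^2).
\]
Here $u(z)\in\F^\times$ is the pairing of the image of $z$ in $H^1(G_q,\F(\psi^{-1}))$ with the unramified class of $\F(\psi\omega)$ that sends $\sigma_q$ to $1$. It does not depend on $v$, and it runs once through $\F^\times$ as $z$ runs through the classes with $q(z)=q$.

Conjugating $\sigma$ by $g$ multiplies the first $n+2$ components of $\Phi(\sigma)$ by $\psi\omega(g)$ and fixes the others. So the number of classes $z$ above $q$ with a given tuple is a class function of $\sigma_q$. By Chebotarev's theorem, it suffices to prove that $\Phi$ is uniformly distributed for the Haar measure on $C$.

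Let $\gamma_i$ be the second component of $z_i$. We claim that the homomorphism
\begin{equation}\label{onto}
(\beta,(\gamma_i),(\eta_v)):G_K\to V(\psi)\times\F(\psi^{-1})^n\times\F_p(\omega)^{n+2}
\end{equation}
is surjective. Its image is a submodule over the semisimple algebra $\F_p[\Gal(K/\Q)]$. Since $\F=\F_p(\psi)$, the modules $\F(\psi^{\pm1})$ are simple with endomorphism ring $\F$. They are not isomorphic to $\F_p(\omega)$, which is ramified at $p$. The $\eta_v$ are linearly independent, so the image contains the last factor. On $I_{r_i}$ the map $\gamma_i$ is nonzero, while $\beta$ and the other $\gamma_j$ vanish. So the image contains the middle factor. Finally, $\beta_0,\beta_1,\beta_2$ remain $\F$-linearly independent on $G_K$, so the image projects onto the first factor. This proves the claim.

Take $g,h\in G_K$ with $\beta(h)=0$, and put $\tau=ghg^{-1}h^{-1}$. Then $\tau C=C$, and both $h$ and $\tau$ act trivially on $M$ and $D$. By \eqref{action},
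\[
z_i(\tau)=(g-1)z_i(h)=\gamma_i(h)\beta(g)\in V,\qquad y_v(\tau)=(g-1)y_v(h)=-\eta_v(h)\beta(g)\in D_0 .
\]
Therefore, for all $\sigma\in C$,
\[
\Phi(\tau\sigma)=\Phi(\sigma)+\bigl((-\eta_v(h)\beta(g))_v,\ (\gamma_i(h)\beta(g))_i\bigr).
\]
As \eqref{onto} is surjective, these vectors generate the group $V^{2n+2}$. The distribution of $\Phi$ is thus invariant under all translations, so it is uniform.
\end{proof}

\begin{lemma}\label{select}
Let $a_j,a_j'\in V$ be given for $1\le j\le d$. There are $\delta_1,\dots,\delta_d\in V$ with the following property. For any elements $a_{ij}\in V$, $i\ne j$, there are $z_1,\dots,z_d\in\cZ$, with distinct primes $r_j=q(z_j)$, such that
\[
\lk{z_j}{q_1}=a_j,\qquad\lk{z_j}{q_2}=a'_j,\qquad\lk{z_j}{r_j}=\delta_j,\qquad\lk{z_j}{r_i}=a_{ij}\quad(i\ne j).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{equi} with $n=0$, the classes $z$ with $\lk z{q_1}=a_j$ and $\lk z{q_2}=a_j'$ have positive density. Since $V$ is finite, they contain a set $\cZ_j$ of positive upper density on which $\lk z{q(z)}$ is constant. Let $\delta_j$ be this constant.

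For $z\in\cZ$ and $a,a'\in V$, put
\[
\cZ(z;a,a')=\{z'\in\cZ: q(z')\ne q(z),\ \lk{z'}{q(z)}=a,\ \lk z{q(z')}=a'\}.
\]
Let $\mathcal Y\subseteq\cZ$ have positive upper density. Suppose that $\mathcal Y\cap\cZ(z;a,a')$ has density zero for $n$ classes $z$ with distinct primes. By Lemma \ref{equi}, the upper density of $\mathcal Y$ is then at most $(1-|V|^{-2})^n$. This bounds $n$. Hence $\mathcal Y\cap\cZ(z;a,a')$ has positive upper density for all but finitely many $z$.

As $\cZ_1$ is infinite, we can choose $z_1\in\cZ_1$ so that $\cZ_j\cap\cZ(z_1;a_{1j},a_{j1})$ has positive upper density for every $j>1$. Replace each $\cZ_j$ by this intersection, choose $z_2$ in the same way, and continue.
\end{proof}

\begin{proof}[Proof of Proposition \ref{primes}]
Let $a_j$ and $a_j'$ be the coefficients of $c_j$ in $m_1$ and in $m_1+f_d$. Let $\delta_j$ be given by Lemma \ref{select}. The $j$th column of $L$ spans $V$, so there is $w_j\in U$ such that the coefficient of $c_j$ in $m_2+w_j$ is $\delta_j$. Since $L_{jj}=0$, the same holds for
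\[
\nu_j=m_2+w_j+t_jf_j
\]
for every $t_j\in\F$.

Take $t_d=0$. The determinant of $\nu_1-\nu_d,\dots,\nu_{d-1}-\nu_d,f_d$ in the basis $f_1,\dots,f_d$ is a polynomial of degree at most one in each $t_j$. Its coefficient of $t_1\cdots t_{d-1}$ is $1$. It is therefore nonzero at some point of $\F^{d-1}$, which we fix. Now let $a_{ij}$ be the coefficient of $c_j$ in $\nu_i$. Lemma \ref{select} gives classes with $\lambda_{q_1}=m_1$, $\lambda_{q_2}=m_1+f_d$ and $\lambda_{r_i}=\nu_i$.
\end{proof}

\section{Global deformation theory}

Fix classes $z_j$ as in Proposition \ref{primes}. Put $Q=\{q_1,q_2,r_1,\dots,r_d\}$ and $\Sigma=\Sigma_0\cup Q$. Let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$ and $\infty$. Let $A$ be a complete Noetherian local $W$-algebra with residue field $\F$. We consider continuous lifts
\[
\rho:G_\Sigma\to\GL_2(A)\quad\text{of}\quad\bar\rho=\diag(\psi,1)\quad\text{with}\quad\rho(\iota)=\diag(-1,1).
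\]

For $v\mid N_0$ pick $g_v\in I_v$ with $\psi(g_v)\ne1$. For the other $v\in\Sigma$ put $g_v=\sigma_v$. By Hensel's lemma, $\rho(g_v)$ has eigenvalues $\alpha_v$ and $\alpha'_v$ lifting $\psi(g_v)$ and $1$. Let $E_v$ and $E'_v$ be the corresponding eigenlines in $A^2$. Put
\[
h_v=v^{-1}\alpha_v/\alpha_v'-1\quad(v=q_1,q_2),\qquad h_v=v\,\alpha_v/\alpha'_v-1\quad(v=r_1,\dots,r_d).
\]
The local conditions are the following.
\begin{itemize}
\item[(a)] $E_p$ is stable under $G_p$, and $I_p$ acts trivially on $A^2/E_p$.
\item[(b)] For $v\mid N_0$, the group $I_v$ acts by $\tilde\psi$ on $E_v$ and trivially on $E'_v$.
\item[(c)] $G_v$ preserves $E_v$ for $v=q_1,q_2$, and preserves $E'_v$ for $v=r_1,\dots,r_d$.
\item[(d)] $h_v=0$ for all $v\in Q$.
\end{itemize}
Let $\widehat R$ be the universal ring for (a)--(c), and $\widetilde R=\widehat R/(h_v:v\in Q)$ the universal ring for (a)--(d). No prime of $Q$ is congruent to $1$ modulo $p$, so the pro-$p$ character $\tilde\psi^{-1}\det\rho$ is unramified outside $p$. Hence these rings are $\Lambda$-algebras in a unique way such that $\det\rho=\tilde\psi\kappa$.

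Both rings are graded, in the sense that their quotients by the powers of the maximal ideal have compatible $\Z$-gradings. To see this, give the diagonal, upper right and lower left entries of each $\rho(g)$ the degrees $0$, $1$ and $-1$. The equations saying that $\rho$ is a homomorphism with $\rho(\iota)=\diag(-1,1)$ are homogeneous, as is the maximal ideal defined by $\bar\rho$. The eigenvalues $\alpha_v,\alpha_v'$ have degree $0$. So the entries of the projector $(\rho(g_v)-\alpha_v')/(\alpha_v-\alpha_v')$ onto $E_v$ have the same degrees as those of $\rho(g)$. Written in terms of these projectors, conditions (a)--(d) are homogeneous too.

Let $R$ be the part of degree $0$ of $\widetilde R$, and $\m$ its maximal ideal. The main result of this section describes $R$.

\begin{thm}\label{cone}
There is an isomorphism $\gr R\simeq B$ under which the initial forms of $p$ and $T$ are $m_1-m_2$ and $-m_1-m_2$. Moreover:
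\begin{itemize}
\item $R$ is a domain, and it is normal if $X$ is smooth.
\item $R$ is free of rank $d(d+1)/2$ over $\Lambda$, and it is not Gorenstein.
\item $R$ is generated as a $\Lambda$-algebra by the traces of Frobenius elements.
\end{itemize}
\end{thm}

\subsection{Generators and leading terms}

Let $P=W[[T,b_0,b_1,b_2,c_1,\dots,c_d]]$, where $T$, $b_i$, $c_j$ have degrees $0$, $1$, $-1$. Write $P_n$ for its part of degree $n$, and $\n$ for the maximal ideal of $P_0$. Then $\gr P_0$ is a polynomial ring over $S$ in the initial forms of $p$ and $T$.

\begin{lemma}\label{leading}
There is a graded surjection of $\Lambda$-algebras $P\to\widehat R$ such that:
\begin{itemize}
\item Each $b_i$ maps to a $W$-linear combination of upper right entries of the universal lift, and each $c_j$ to a combination of lower left entries.
\item The map $P\to\F[b,c]/(b,c)^2$ which kills $p$ and $T$ factors through $\widetilde R$.
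\item Any lift of $h_v$ to $P_0$ is congruent modulo $\n^2$ to
\[
T-p+2\lambda_v\quad(v=q_1,q_2),\qquad T+p+2\lambda_v\quad(v=r_1,\dots,r_d).
\]
\end{itemize}
\end{lemma}

\begin{proof}
A tangent vector of $\widehat R$ is a cocycle, vanishing at $\iota$, with values in
\[
\ad\bar\rho=\F^2\oplus\F(\psi)\oplus\F(\psi^{-1}).
\]
Each cohomology class has exactly one such representative. The two diagonal components are unramified outside $p$, and the second is also unramified at $p$. So they contribute one dimension. The conditions on the upper right class say that it is trivial at the $r_j$. Those on the lower left class say that it is trivial at $p$, $q_1$ and $q_2$. By Lemma \ref{classes}, the tangent space has dimension $1+3+d$.

We now write down two lifts satisfying (a)--(c). The first is $\diag(\tilde\psi\kappa,1)$ over $\Lambda$. For this lift $\alpha_v/\alpha'_v=-(1+T)^{s(\sigma_v)}$ when $v\in Q$. We also have $v=-(1+p)^{s(\sigma_v)}$ and $s(\sigma_v)\equiv1\pmod p$. So $h_v$ maps to $T-p$ or $T+p$ modulo $(p,T)^2$, with the signs of the statement.

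The second lift is defined over
\[
A_1=\F[b,c]/\bigl((b_0,b_1,b_2)^2+(c_1,\dots,c_d)^2\bigr).
\]
Represent each $z_j$ by a cocycle $(x_j,\gamma_j)$ which vanishes at $\iota$. Put $x=\sum x_jc_j$ and $\gamma=\sum\gamma_jc_j$, and let
\[
\rho_0=\begin{pmatrix}\psi&\beta\\0&1\end{pmatrix},\qquad
\rho_1=\begin{pmatrix}1+x&0\\\gamma&1-x\end{pmatrix}\rho_0=\begin{pmatrix}\psi(1+x)&\beta\\\psi\gamma&1-x+\beta\gamma\end{pmatrix}.
\]
Identify $(x_0,\gamma_0)\in M$ with the matrix $\left(\begin{smallmatrix}x_0&0\\\gamma_0&-x_0\end{smallmatrix}\right)$. Conjugation by $\rho_0$ is then the action \eqref{action}. Hence $\rho_1$ is a homomorphism, and changing the $z_j$ by coboundaries conjugates it by a matrix congruent to $1$. Its determinant is $\psi$.

Let $v\in\Sigma_0$. Since $z_j|_{G_v}\in\cL_v$, after such a conjugation $\gamma$ vanishes on $G_v$ and $x$ is unramified. This gives (a), and (c) at $q_1$ and $q_2$. It also gives (b), because $\beta$ is a coboundary on $G_v$ for $v\mid N_0$.

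Let $v=r_j$. Again $\beta$ is a coboundary on $G_v$, so conjugation by some $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ with $w\in V$ makes $\rho_0|_{G_v}$ diagonal. It makes $\rho_1|_{G_v}$ lower triangular, with diagonal entries $\psi(1+x')$ and $1-x'$, where $x'=x+w\gamma$. This $x'$ is the $V$-component of $\sum z_jc_j$ for the splitting of the $G_v$-module $M$.

Thus $\rho_1$ satisfies (a)--(c), and for every $v\in Q$ it has $\alpha_v=-(1+\lambda_v)$ and $\alpha'_v=1-\lambda_v$. The resulting map $\widehat R\to A_1$ sends $T$ to $0$ and $h_v$ to $2\lambda_v$.

The $\beta_i$ are linearly independent, and so are the $\gamma_j$. We can therefore choose combinations of upper right and of lower left entries in $\widehat R$ which map to $b_i$ and $c_j$ in $A_1$. This defines $P\to\widehat R$. The two lifts show that the images of $T$, $b_i$, $c_j$ are independent in the cotangent space modulo $p$. That space has dimension $d+4$, so the map is surjective. The second assertion holds because $\lambda_v\in(b,c)^2$. Finally, $\n/\n^2$ has basis $p$, $T$, $b_ic_j$. The first lift detects the coefficients of $p$ and $T$, and the second detects those of the $b_ic_j$. This gives the third assertion.
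\end{proof}

We fix lifts of the $h_v$ to $P_0$ and denote them by the same letters. By Proposition \ref{primes}, their initial forms are a basis of the space
\begin{equation}\label{span}
U\oplus\langle T-p+2m_1,\ T+p+2m_2\rangle\subset\n/\n^2 .
\end{equation}

\subsection{Relations}

\begin{prop}\label{relations}
The kernel $J$ of $P\to\widetilde R$ is generated by the $h_v$.
\end{prop}

\begin{proof}
We first check that the local conditions (a)--(d) are formally smooth, and compute their tangent spaces $\mathcal N_v\subseteq H^1(G_v,\ad\bar\rho)$. Note that $h^0(G_v,\ad\bar\rho)=2$ for all $v\in\Sigma$.
\begin{itemize}
\item At $p$, a deformation is an extension of an unramified character by an arbitrary one. The characters lift, because the maximal abelian pro-$p$ quotient of $G_p$ is $\Z_p^2$. The extension class lifts, because $H^2(G_p,\F(\psi))=0$. We have $\dim\mathcal N_p=1+2+1=4$.
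\item At $v\mid N_0$, a deformation is a sum of unramified twists of $\tilde\psi$ and $1$. These lift, and $\dim\mathcal N_v=2$.
\item At $v\in Q$, the characters on the stable line and on the quotient are unramified. By (d), a deformation is an unramified twist of an extension of $1$ by $\chi$. Such extensions lift by Kummer theory, and $\dim\mathcal N_v=2$.
\end{itemize}
The Selmer group for the $\mathcal N_v$ is the tangent space of $\widetilde R$. By Lemma \ref{leading}, condition (d) removes exactly the direction of $T$, so $\dim\Sel=d+3$. The right side of \eqref{wiles} is $2-0-2+2$. Hence $\dim\Sel^*=d+1$.

Write $\widetilde R=P'/J'$ with $P'=W[[b,c]]$, so that $J'\subseteq(\m_{P'}^2,p)$. We recall the usual proof that $J'$ needs at most $\dim\Sel^*$ generators. A nonzero functional on $J'/\m_{P'}J'$ defines a small extension of $\widetilde R$. It has no section, since the two rings have the same tangent space. By local smoothness, the obstruction to lifting $\rho$ to this extension lies in
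\[
\ker\Bigl(H^2(G_\Sigma,\ad\bar\rho)\to\bigoplus_{v\in\Sigma}H^2(G_v,\ad\bar\rho)\Bigr).
\]
If it vanishes, comparing a global lift with local lifts satisfying (a)--(d) gives a second obstruction, in
\[
\operatorname{coker}\Bigl(H^1(G_\Sigma,\ad\bar\rho)\to\bigoplus_{v\in\Sigma}H^1(G_v,\ad\bar\rho)/\mathcal N_v\Bigr).
\]
Both obstructions are linear in the functional. If both vanished we would get a lift satisfying (a)--(d), and, after conjugating to make $\rho(\iota)$ diagonal, a section. By Poitou--Tate duality, the dimensions of the two spaces add up to $\dim\Sel^*$. So $J'$ has at most $d+1$ generators. As $P=P'[[T]]$, we obtain
\[
\dim J/\m_PJ\le d+2 .
\]

It remains to prove that the $d+2$ elements $h_v$ are independent in $J/\m_PJ$. The ideal $J$ is homogeneous. By the second assertion of Lemma \ref{leading}, we have $J_{\pm1}\subseteq\n P_{\pm1}$. Therefore
\[
(\m_PJ)_0=pJ_0+TJ_0+\sum_ib_iJ_{-1}+\sum_jc_jJ_1\subseteq\n^2 .
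\]
The $h_v$ have degree $0$ and are independent modulo $\n^2$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Taking parts of degree $0$ in Proposition \ref{relations} gives $R=P_0/(h_v:v\in Q)$. The ring $\gr P_0$ is Cohen--Macaulay of dimension $d+4$. By \eqref{span}, its quotient by the initial forms of the $h_v$ is $B$, with $p=m_1-m_2$ and $T=-m_1-m_2$. As $\dim B=2$, these $d+2$ initial forms are a regular sequence. When initial forms are a regular sequence, they generate the initial ideal \cite{VV}. Hence $\gr R\simeq B$.

A Noetherian local ring is a domain, or a normal domain, whenever its graded ring is. So the first assertion follows from Lemma \ref{B}.

The forms $m_1,m_2$ have no common zero on $Y$, so the initial forms of $p$ and $T$ are a regular sequence in $B$. Thus $p,T$ is a regular sequence in $R$, and $R/(p,T)$ has Hilbert function
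\[
1,\quad 2(d-1),\quad\tbinom{d-1}2,\quad0,\ \dots
\]
It follows that $R$ is free over $\Lambda$ of rank $d(d+1)/2$. The socle of $R/(p,T)$ contains the square of the maximal ideal, which has dimension $\binom{d-1}2\ge3$. So $R$ is not Gorenstein.

Finally, let $a(g)$, $b(g)$, $c(g)$ be the upper left, upper right and lower left entries of $\rho(g)$. Then
\begin{equation}\label{traces}
2a(g)=\tr\rho(g)-\tr\rho(\iota g),\qquad b(g)c(g')=a(gg')-a(g)a(g').
\end{equation}
The $\Lambda$-subalgebra generated by the traces of Frobenius is closed, so it contains all traces. By \eqref{traces} it contains the $b_ic_j$, and it is therefore $R$.
\end{proof}

From now on we write $x_{ij}\in R$ for the image of $b_ic_j$. These elements generate $\m$.

\section{Modularity}

Put $N=N_0\prod_{v\in Q}v$. Let $\mathbf h$ be Hida's cuspidal ordinary Hecke algebra of tame level $N$ and character $\tilde\psi$ (see \cite{Hi86}, \cite{Wi}). It is a finite flat $\Lambda$-algebra generated by the $T_\ell$, $\ell\nmid Np$, and the $U_v$, $v\mid Np$. We normalize it so that, for $k\ge2$, its $\overline\Z_p$-points with $1+T=(1+p)^{k-1}$ are the normalized ordinary eigenforms of weight $k$, level $Np$ and character $\tilde\psi\tilde\omega^{1-k}$.

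\begin{thm}\label{modular}
There is a surjection of $\Lambda$-algebras $\mathbf h\to R$ sending $T_\ell$ to $\tr\rho(\sigma_\ell)$. Its kernel is a minimal prime, so $R$ is a Hida family of tame level $N$.
\end{thm}

We use the following theorem of Skinner and Wiles \cite{SW}. Let $\rho$ be a continuous, irreducible, odd and finitely ramified two-dimensional representation of $G_\Q$ over a finite extension of $\Q_p$. Assume that:
\begin{itemize}
\item Its reduction has semisimplification $1\oplus\psi$, with $\psi|_{G_p}\ne1$.
\item $\rho|_{I_p}\simeq\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$.
\item $\det\rho$ is $\chi^{k-1}$ times a character of finite order, for some $k\ge2$.
\end{itemize}
Then $\rho$ comes from a modular form.

\begin{proof}[Proof of Theorem \ref{modular}]
Let $k\ge2$. Since $R$ is free over $\Lambda$, there is a $W$-algebra map $\phi_k:R\to\overline\Z_p$ with $\phi_k(1+T)=(1+p)^{k-1}$. The matrix $(\phi_k(x_{ij}))$ has rank at most one, and its entries have positive valuation. It is not zero, because $p\in\m$. Let $\phi_k(x_{i_0j_0})=t^2$ be an entry of least valuation. The assignment
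\[
b_i\mapsto\phi_k(x_{ij_0})/t,\qquad c_j\mapsto\phi_k(x_{i_0j})/t
\]
takes values in the maximal ideal of a finite extension of $\Q_p$. It extends $\phi_k$ to $P$, and hence to $\widetilde R$ by Proposition \ref{relations}.

Let $\rho_k$ be the resulting representation. A stable line would be an eigenline of $\iota$, but neither off-diagonal entry of $\rho_k$ vanishes identically. So $\rho_k$ is absolutely irreducible. It satisfies (a)--(d), and its determinant is $\tilde\psi\tilde\omega^{1-k}\chi^{k-1}$. By the theorem above, it comes from a newform of weight $k$.

We apply local-global compatibility (\cite{Ca}, \cite{Sa}) to this newform. At $v\mid N_0$ its conductor is that of $\psi$, by (b). At $v\in Q$ the eigenvalues of Frobenius have ratio $v$, so Deligne's bound forces $\rho_k$ to be ramified, and $v$ divides the level exactly once. By (a), the form is ordinary of level $N$ or $Np$. Its ordinary $p$-stabilization therefore gives a point of $\mathbf h$. At this point $T_\ell$ takes the value $\phi_k(\tr\rho(\sigma_\ell))$. The operator $U_v$ takes the value $\phi_k(u_v)$, where $u_v\in R$ is the eigenvalue of $\sigma_v$ on the unramified quotient of rank one given by (a), (b) or (c).

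The kernels of the $\phi_k$ are infinitely many primes of height one in the domain $R$. So $R$ embeds in $\prod_k\overline\Z_p$. The image of $\mathbf h$ in this product is generated over $\Lambda$ by the $\tr\rho(\sigma_\ell)$ and the $u_v$. By Theorem \ref{cone} it equals $R$. The kernel is a minimal prime because both rings have dimension $2$.
\end{proof}

Since $q_1$ and $q_2$ were arbitrary admissible primes, infinitely many levels occur. The next statement completes the proof of the first theorem of the introduction.

\begin{coro}\label{affinoid}
In the rigid space attached to $R$, the affinoid $|T|\le|p|$ has a flat formal model over $W$ with special fibre $Y\smallsetminus\{m_1=m_2\}$.
\end{coro}

\begin{proof}
This affinoid is the generic fibre of the $p$-adic completion of $R[T/p]$. The ring $B/(m_1,m_2)$ vanishes in degree $3$, so $\m^3=(p,T)\m^2$. Hence $R[\m/p]$ is finite over $R[T/p]$, and its completion has the same generic fibre. Now $R[\m/p]$ is a chart of the blow-up of $\m$, on which the exceptional divisor has equation $p=0$. So its reduction modulo $p$ is the open subset of $\Proj\gr R$ where the initial form of $p$ does not vanish.
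\end{proof}

\section{Stable lattices}

We keep the Hida family $\I=R$ of Theorem \ref{modular}.

\begin{thm}\label{lattice}
Let $R'$ be the integral closure of $R$ in an extension of $\Frac R$ of degree $n$. Suppose that $\rho_\I$ has a stable free $R'$-lattice. Then:
\begin{itemize}
\item $n>1$.
\item If $X$ is smooth, $2n$ is divisible by $d+1$.
\end{itemize}
\end{thm}

\begin{proof}
The ring $R'$ is local, since $R$ is complete. So the lattice has a basis in which $\iota$ acts by $\diag(-1,1)$. By Chebotarev's theorem, $\rho_\I$ has the same traces as the universal lift. By \eqref{traces}, the products of an upper right entry with a lower left entry are then the same for both. Forming the linear combinations of Lemma \ref{leading}, we obtain $b_i',c_j'\in R'$ with
\begin{equation}\label{factor}
b'_ic'_j=x_{ij}\qquad\text{for all }i,j .
\end{equation}
Since $\gr R$ is a domain, the $\m$-adic order extends to a valuation $\ord:(\Frac R)^\times\to\Z$. Its residue field is the function field of $Y$. By Lemma \ref{B}, all the $x_{ij}$ have order $1$.

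Suppose that $n=1$. Elements of $R'$ have nonnegative order. They are integral over $R$, so their residues are algebraic over $\F$, and are thus constant functions on $Y$. By \eqref{factor}, either all the $b'_i$ or all the $c'_j$ have order $0$. In the first case the residue of $b'_i/b'_0=x_{i1}/x_{01}$ is constant. But this residue is the function $b_i/b_0$, so the projection $Y\to\PP^2$ is constant. In the second case the projection $Y\to\PP^{d-1}$ is constant. Both conclusions contradict Lemma \ref{B}.

Now let $X$ be smooth, so that $R$ is normal, and let $n$ be arbitrary. The norms $u_i$ of $b'_i$ and $w_j$ of $c'_j$ lie in $R$, and $u_iw_j=x_{ij}^n$. So all the $u_i$ have the same order $e$. The initial forms $\bar u_i\in B_e$ and $\bar w_j\in B_{n-e}$ satisfy
\[
\bar u_i\bar w_j=(b_ic_j)^n .
\]
Hence the $\bar u_i$ have no common zero on $Y$, and they define the morphism $(b_0^n:b_1^n:b_2^n)$ to $\PP^2$. It follows that $\mathcal O_Y(e,e)\simeq\mathcal O_Y(n,0)$. By Lemma \ref{B}, the bundles $\mathcal O_Y(1,1)$ and $\mathcal O_Y(1,0)$ have degrees $d(d+1)/2$ and $d$. Comparing degrees gives $2n=e(d+1)$.
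\end{proof}

\begin{coro}
The normalization of $\I$ is not factorial. In particular, it is not regular.
\end{coro}

\begin{proof}
The reflexive hull of a stable lattice over the normalization is stable. It splits under $\iota$ into two reflexive modules of rank one. Over a factorial ring these would be free, contrary to Theorem \ref{lattice}.
\end{proof}

\end{document}
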